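\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\genus}{genus}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\FB}{\mathfrak B}

\begin{document}

\title[Finiteness properties of block mapping class groups]
{A short proof of the finiteness theorem for block mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FB_d(H)$ be the block mapping class group of a Cantor surface, with
local group $H$. A theorem of Aramayona, Aroca, Cumplido, Skipper and Wu says
that $\FB_d(H)$ is of type $F_n$ exactly when $H$ is. We give a short proof
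that quotes no connectivity theorem for complexes of curves, arcs or
subsurfaces. The connectivity of descending links comes from a single
induction, which shrinks the subsurface carrying a sphere until the sphere can
be coned off. The proof applies to blocks of any genus.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic mapping class groups, which go back to Funar--Kapoudjian
\cite{FK04}, combine mapping class groups of compact surfaces with
Higman--Thompson groups. Many of them are of type $F_\infty$
\cite{GLU20,ABF21}. Aramayona, Aroca, Cumplido, Skipper and Wu \cite{AAC22}
enlarged the family by allowing prescribed non-trivial behavior near the ends,
and determined the finiteness properties of the resulting groups. The purpose
of this paper is to give a simpler proof of their theorem.

Here is the setting; precise definitions are in Section~\ref{sec:groups}. A
\emph{block} is a copy of $Y^d$, a closed surface $Y$ with $d+1$ open disks
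removed. Attaching a rooted $d$-ary tree of blocks to a compact surface $O$
produces the \emph{Cantor surface} $\CC_d(O,Y)$. Given a group $H$ of mapping
classes of the block, the \emph{block mapping class group} $\FB_d(H)$ consists
of the mapping classes which, near each end, carry blocks to blocks by one and
the same element of $H$. A group is of \emph{type $F_n$} if it has a
classifying space with finite $n$-skeleton.

\begin{thm}\label{thm:main}
Let $O$ be a compact orientable surface, $Y$ a closed orientable surface,
$d\ge2$ and $n\ge1$. For every $H<\Map_\partial(Y^d,b_0)$, the group
$\FB_d(H)$ is of type $F_n$ if and only if $H$ is of type $F_n$.
\end{thm}

\begin{remark}
For $Y$ of genus at most one this is \cite[Theorem 1.1]{AAC22}. We do not
assume the case $H=\{1\}$, so we also reprove the theorem of \cite{ABF21} that
the asymptotic mapping class groups of these surfaces are of type $F_\infty$.
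\end{remark}

\noindent\textbf{The two proofs.}
The proof in \cite{AAC22}, the only earlier one we know of, passes from a
poset to a Stein complex and then to a cube complex. It shows that descending
links are complete joins, in the sense of \cite{HW10}, over \emph{piece
complexes}, and quotes from \cite{ABF21} that these are weakly
Cohen--Macaulay. That result carries most of the difficulty. It is derived,
through further intermediate complexes, from connectivity theorems of
Hatcher--Vogtmann \cite{HV17} and Skipper--Wu \cite{SW21}. The converse
implication uses an explicit generating set of $\FB_d(H)$, and the finite
generation of $\FB_d(\{1\})$.

We work with the poset itself, and prove directly that the connectivity of its
descending links tends to infinity (Theorem~\ref{thm:conn}). The idea is as
follows. If a large surface carries an essential $k$-sphere of pieces then, by
induction on $k$, so does a subsurface with one handle or one marked boundary
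component fewer. After boundedly many such steps a whole piece fits outside
the subsurface, and this piece cones off the sphere. The only complex of arcs
that enters is contractible by a one-paragraph surgery. The converse
implication follows from a cocycle identity, with no need to find generators.
In exchange, we obtain neither the linear connectivity range of \cite{ABF21}
nor an action on a cube complex.

\smallskip
\noindent\textbf{Sources of the ideas.}
Our poset is a reformulation of the one in \cite{GLU20,ABF21,AAC22}, and the
use of a nerve to describe its descending links follows Brown's treatment of
Thompson's groups \cite[Section 4]{Br87}. Lemma~\ref{lem:transfer} is a
variant of the nerve theorems of Mirzaii--van der Kallen \cite{MK01} and van
der Kallen--Looijenga \cite{KL11}, proved by a link argument as in
\cite{HV17}; see \cite{Lo13,GKR19} for related arguments about separating
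curves and arcs. The surgery in Lemma~\ref{lem:arcs} is Hatcher's
\cite{Hat91}. Step~3 in the proof of Theorem~\ref{thm:conn} is the ``mutual
link trick'' of \cite{BFM16}, attributed there to Putman; for planar blocks,
Steps~1 and~3 are close to the argument of \cite{SW21}. Reading off one label
to obtain a quasi-retraction is the method of \cite{SWZ19,BZ22,SW21,AAC22},
and we use it in the cocycle form of \cite{BZ22}. The Lipschitz section in
Section~\ref{sec:local} is an instance of Gersten's observation on bounded
central extensions \cite{Ger92}.

\section{Preliminaries}\label{sec:pre}

We list the standard facts that we use. Surfaces are connected and oriented,
and have compact boundary. A space is $(-1)$-connected if it is non-empty.

\subsection{Curves and arcs}
Curves are simple and closed. Arcs are properly embedded, and their endpoints
may slide along the boundary during an isotopy. A curve or arc is
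\emph{essential} if it is neither null-homotopic nor parallel into the
boundary. Geodesic representatives and the bigon criterion give the following;
see \cite[Sections 1.2 and 2.3]{FM12}.

\begin{itemize}
\item[(C1)] Finitely many essential curves and arcs can be isotoped so that
any two of them that can be made disjoint are disjoint.
\item[(C2)] A finite system of disjoint, pairwise non-isotopic essential
curves and arcs is determined, up to compactly supported ambient isotopy, by
the isotopy classes of its members.
\item[(C3)] Cut a surface $S$ along such a system, and let $S'$ be a component
of the result. Two essential curves of $S'$ are isotopic (resp.\ can be made
disjoint) in $S'$ if and only if this is so in $S$. The same holds for
essential arcs ending on a component of $\partial S$ that the system avoids.
\end{itemize}

\subsection{Mapping class groups}
We write $\Map(S)$ for the group of isotopy classes of orientation-preserving
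homeomorphisms of $S$, where homeomorphisms and isotopies fix $\partial S$
pointwise. A \emph{boundary twist} is a Dehn twist about a curve parallel to a
component of $\partial S$.

\begin{itemize}
\item[(M)] Let $S$ be a $\pi_1$-injective subsurface of $\Sigma$ which is
closed as a subset and has non-abelian fundamental group. If $f\in\Map(S)$ is
isotopic in $\Sigma$ to the inclusion of $S$, then $f$ lies in the abelian
group generated by the boundary twists of $S$.
\end{itemize}
Indeed, $\pi_1(S)$ is its own normalizer in $\pi_1(\Sigma)$, so $f$ is
homotopic to the identity in $S$. By \cite{Ep66} it is isotopic to the
identity if the boundary is allowed to rotate. Compare
\cite[Theorem 3.18]{FM12}.

\subsection{Finiteness properties}\label{sub:fin}
Mapping class groups of compact surfaces are of type $F_\infty$, that is, of
type $F_n$ for all $n$; see \cite{Har86}. Type $F_n$ is preserved by finite
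direct products and by passing to and from subgroups of finite index. If
$N\lhd G$ is of type $F_\infty$, then $G$ is of type $F_n$ if and only if
$G/N$ is. For these facts see \cite[Section 7.2]{Ge08}.

\section{Cantor surfaces and block mapping class groups}\label{sec:groups}

We restate the definitions of \cite{AAC22} in terms of words. Fix $O$, $Y$ and
$d$ as in Theorem~\ref{thm:main}, and put $\gamma=\genus(Y)$. Parametrize the
boundary circles $b_0,\dots,b_d$ of $Y^d$ so that $b_1,\dots,b_d$ receive the
boundary orientation and $b_0$ the opposite one. The group
$\Map_\partial(Y^d,b_0)$ is defined like $\Map(Y^d)$, except that its elements
may permute $b_1,\dots,b_d$, respecting the parametrizations. We write
$h(b_i)=b_{h(i)}$, and fix a subgroup $H<\Map_\partial(Y^d,b_0)$.

For each finite word $w$ in the letters $1,\dots,d$ take a copy $B_w$ of
$Y^d$, called a \emph{block}. Let $T$ be the surface obtained by gluing
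$b_0\subset B_{wi}$ to $b_i\subset B_w$, for all $w$ and $i$, by means of the
parametrizations. Let $O_1$ be $O$ minus an open disk. The \emph{Cantor
surface} $\CC=\CC_d(O,Y)$ is the result of gluing $T$ to the new boundary
circle of $O_1$. A \emph{suited subsurface} is a connected union of $O_1$ and
finitely many blocks.

Let $e_w\colon T\to T$ be the embedding that identifies each $B_u$ with
$B_{wu}$, and put $T_w=e_w(T)$. For $h\in H$, the symbol $\hat h$ denotes any
homeomorphism of $T$ that takes each block $B_{i_1\cdots i_l}$ to
$B_{h(i_1)\cdots h(i_l)}$ by a representative of $h$. It is unique up to
isotopy, and
\begin{equation}\label{eq:hat}
\hat h\,e_i=e_{h(i)}\,\hat h\qquad(1\le i\le d).
\end{equation}

\begin{defn}[Block mapping class group]
An embedding $e$ of $T$ in the interior of $\CC$ is \emph{admissible} if for
every sufficiently long word $w$ there are a word $w'$ and $h\in H$ such that
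$e\,e_w=e_{w'}\hat h$. A homeomorphism of $\CC$ fixing $\partial\CC$ pointwise
is \emph{$H$-block} if its restriction to $T$ is admissible. The isotopy
classes of $H$-block homeomorphisms form the group $\FB=\FB_d(H)$.
\end{defn}

\subsection{Labels}
Let $f$ be an $H$-block homeomorphism and $\xi$ an end of $\CC$. Choose $w$
such that $\xi$ is an end of $T_w$ and $fe_w=e_{w'}\hat h$. We call
$\ell(f,\xi)=h$ the \emph{label} of $f$ at $\xi$. By \eqref{eq:hat} it does
not depend on $w$. Each $f$ has only finitely many labels, and
\begin{equation}\label{eq:cocycle}
\ell(gf,\xi)=\ell(g,f(\xi))\,\ell(f,\xi).
\end{equation}

Labels are not quite invariant under isotopy. Let $t_i$ be the boundary twist
of $Y^d$ at $b_i$, and put
\[
z=t_0t_1^{-1}\cdots t_d^{-1},\qquad K=H\cap\langle z\rangle .
\]
The element $z$ is central in $\Map_\partial(Y^d,b_0)$.

\begin{lem}\label{lem:label}
If an $H$-block homeomorphism $f$ is isotopic to the identity, then its labels
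lie in $K$. Hence the labels of an element of $\FB$ are well defined in $H/K$.
\end{lem}

\begin{proof}
Let $fe_w=e_{w'}\hat h$, with $w$ non-empty. Since $f$ fixes every end, $w'=w$
and $h$ fixes every $b_i$. By (M) applied to $B_w$, we have
$h=t_0^{k_0}\cdots t_d^{k_d}$. Up to boundary twists, the restriction of $f$
to $B_w\cup B_{wi}$ is then the $(k_0+k_i)$-th power of the Dehn twist about
$B_w\cap B_{wi}$. By (M) again, $k_0+k_i=0$. Thus $h=z^{k_0}$. The second
assertion follows from \eqref{eq:cocycle}.
\end{proof}

\begin{remark}
The twists in $\hat z$ cancel in pairs, except for the one about $\partial T$,
so this ambiguity does occur. In particular, the map $\FB\to H$ of
\cite[Section 7]{AAC22} is only defined modulo $K$. We allow for this in
Section~\ref{sec:local}.
\end{remark}

\section{The poset and Brown's criterion}\label{sec:poset}

\subsection{The poset}
A \emph{branch} is an equivalence class $[e]$ of admissible embeddings, where
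$e'\sim e$ if $e'$ is ambient isotopic to $e\hat h$ for some $h\in H$. The
\emph{children} of $[e]$ are the branches $[ee_1],\dots,[ee_d]$. By
\eqref{eq:hat}, the set of children is well defined. The group $\FB$ acts on
branches by composition, and takes children to children.

\begin{defn}[Frame]
Let $j\ge2$. A \emph{frame of height $j$} is a set of $1+j(d-1)$ branches that
have representatives with disjoint images, such that the closure of the
complement of these images is a compact surface of genus $\genus(O)+j\gamma$.
\end{defn}

Replacing one branch of a frame by its children gives a frame whose height is
larger by one. Write $x\le y$ if $y$ is obtained from $x$ by finitely many
such replacements. The frames form a poset $\CS$ on which $\FB$ acts. We
identify posets with their geometric realizations.

A suited subsurface $Z$ with $j\ge2$ blocks is obtained from $\CC$ by removing
$m=1+j(d-1)$ subsurfaces $T_{w_1},\dots,T_{w_m}$. It determines the
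\emph{standard} frame $x_Z=\{[e_{w_1}],\dots,[e_{w_m}]\}$. The frames
$y\ge x_Z$ are exactly the $x_{Z'}$ with $Z'\supseteq Z$. The condition
$j\ge2$ ensures that $\chi(Z)<0$, so that the curves $\partial T_{w_i}$ are
essential and pairwise non-isotopic.

\begin{lem}\label{lem:poset}
The poset $\CS$ is contractible. The group $\FB$ acts transitively on the
frames of each height, and cocompactly on each subposet $\CS^{\le j}$ of
frames of height at most $j$.
\end{lem}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_m$ represent a frame $x$ of height $j$ as
in the definition, and let $Z$ be as above. By the classification of compact
surfaces, the maps $\varepsilon_ie_{w_i}^{-1}\colon T_{w_i}\to\CC$ and the
identity of $\partial\CC$ extend over $Z$ to a homeomorphism $f$ of $\CC$. It
is $H$-block, and $x=fx_Z$. This proves transitivity. Cocompactness follows,
since only finitely many frames of each height lie above $x$.

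If $Z'\supseteq Z$ is large enough, then $fx_{Z'}$ is a standard frame above
$x$. Any two standard frames have an upper bound. Hence $\CS$ is directed, and
therefore contractible.
\end{proof}

\subsection{Brown's criterion}
We use the criterion in the following form.

\begin{thm}[{\cite[Propositions 1.1 and 3.1]{Br87}}]\label{thm:brown}
If a group acts cocompactly on an $(n-1)$-connected simplicial complex, with
simplex stabilizers of type $F_n$, then it is of type $F_n$.
\end{thm}

\begin{lem}\label{lem:stab}
If $H$ is of type $F_n$, then so is the stabilizer in $\FB$ of each simplex of
$\CS$.
\end{lem}

\begin{proof}
Only finitely many frames of each height lie above a given one, so the
stabilizer of a simplex has finite index in that of its lowest vertex. We may
assume that this vertex is $x_Z$. It then suffices to treat the group $G$ of
elements fixing each branch of $x_Z$. Letting the $i$-th copy of $H$ act on
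$T_{w_i}$ by $e_{w_i}\hat h\,e_{w_i}^{-1}$, we obtain a homomorphism
\[
\Map(Z)\times H^m\longrightarrow G .
\]
It is surjective. Indeed, after multiplying $f\in G$ by an element coming from
$H^m$, each restriction $f|_{T_{w_i}}$ is isotopic to the inclusion. By (C2)
we may assume that $f$ fixes $\partial Z$ pointwise. By (M), each
$f|_{T_{w_i}}$ is then a power of the boundary twist, so $f$ comes from
$\Map(Z)$.

If $(g,h_1,\dots,h_m)$ lies in the kernel, then $g$ lies in the group
generated by the boundary twists by (M), and $h_i\in K$ by
Lemma~\ref{lem:label}. The kernel is therefore finitely generated abelian, and
Section~\ref{sub:fin} gives the result.
\end{proof}

\subsection{Descending links}
The \emph{descending link} of a frame $x$ is the poset
$\CS_{<x}=\{y\in\CS:y<x\}$. We describe it in terms of subsurfaces.

A \emph{marked surface} is a compact surface $W$ with non-empty boundary, some
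of whose boundary components are marked. The marked components are called
\emph{holes}. A \emph{piece} of $W$, of \emph{type} $(\gamma,d)$, is a
subsurface of genus $\gamma$ bounded by $d$ holes and one curve in the
interior of $W$. The \emph{size} $|W|$ is the largest integer $s$ such that
$W$ has genus at least $s\gamma$ and at least $sd$ holes. Removing a piece
leaves a connected marked surface of size $|W|-1$, the new boundary component
being unmarked.

\begin{defn}[Piece complex]
A \emph{piece complex} on $W$ is a flag complex together with a surjection
from its vertex set to the set of isotopy classes of pieces of $W$, such that
two vertices are adjacent if and only if their pieces can be made disjoint.
\end{defn}

The complex of \cite{ABF21} is the case where the surjection is a bijection.
Allowing many vertices to have the same piece costs nothing below, and absorbs
all dependence on $H$.

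\begin{prop}\label{prop:link}
If $x$ has height $j\ge3$, then $\CS_{<x}$ is homotopy equivalent to the
$(j-3)$-skeleton of a piece complex on a marked surface of size at least
$\lfloor j/2\rfloor$.
\end{prop}

\begin{proof}
We may assume that $x=x_Z$. Mark the $1+j(d-1)$ curves $\partial T_{w_i}$ of
$Z$; then $|Z|\ge\lfloor j/2\rfloor$. Let $V$ be the set of frames $y<x$ of
height $j-1$. Each $y\in V$ has exactly one branch $c_y$ that is not in $x$,
and $x$ results from replacing $c_y$ by its children. By (C2), the branch
$c_y$ has a representative whose image is the union of a piece $P_y$ of $Z$
and the $d$ adjacent $T_{w_i}$. The isotopy class of $P_y$ depends only
on~$y$.

Every piece $P$ arises in this way. To see this, choose an
orientation-preserving homeomorphism $Y^d\to P$ taking $b_1,\dots,b_d$ to the
holes of $P$ and respecting their parametrizations. Extend it to $T$ by the
corresponding maps $e_{w_i}$. Substituting the resulting branch for its
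children in $x$ gives $y\in V$ with $P_y=P$. Thus $V$ is the vertex set of a
piece complex $X$ on $Z$.

Let $y_0,\dots,y_p\in V$ be distinct. If they span a simplex of $X$ and
$p\le j-3$, then by (C1) and (C2) the $c_{y_i}$ have disjoint representatives
of the above form. Substituting all of them for their children in $x$ gives a
frame $u$, of height $j-p-1\ge2$, below every $y_i$.

Conversely, let $u'$ be any common lower bound of the $y_i$. Translate by
$\FB$ to make $u'$ standard. Then $x$ and the $y_i$ become standard too. Each
$y_i$ is obtained from $x$ by deleting one outermost block. These blocks are
distinct, hence disjoint, and none of them lies in the suited subsurface of
$u'$. So the $y_i$ span a simplex of $X$, we have $p\le j-3$, and $u'\le u$.

The subcomplexes $\CS_{\le y}$, for $y\in V$, cover $\CS_{<x}$. We have shown
that the nerve of this cover is the $(j-3)$-skeleton of $X$, and that each
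non-empty finite intersection is a cone $\CS_{\le u}$. By the nerve theorem
\cite[Theorem 10.6]{Bj95}, a complex covered by subcomplexes whose non-empty
finite intersections are contractible is homotopy equivalent to the nerve.
\end{proof}

\section{Connectivity of piece complexes}\label{sec:conn}

Besides the types $(\gamma,d)$ with $d\ge2$, in this section we allow the type
$(1,0)$. A piece of this type is a torus with one boundary component, which we
call a \emph{handle}. For this type no boundary component is marked, and size
means genus.

\begin{thm}\label{thm:conn}
Fix a type. For every $k\ge-1$ there is an $N$ such that every piece complex
on a marked surface of size at least $N$ is $k$-connected.
\end{thm}

We need two lemmas. For the first, let $X$ and $A$ be simplicial complexes,
and suppose that certain pairs consisting of a vertex of $X$ and a vertex of
$A$ are declared \emph{compatible}. For a simplex $\alpha$ of $A$, let
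$X_\alpha$ be the full subcomplex of $X$ on the vertices compatible with all
vertices of $\alpha$. Define $A_\sigma\subseteq A$ in the same way for a
simplex $\sigma$ of $X$. Simplices are non-empty.

\begin{lem}\label{lem:transfer}
Let $k\ge0$. Assume that $A$ is $k$-connected, and that $X_\alpha$ and
$A_\sigma$ are $(k-1)$-connected whenever $\alpha$ and $\sigma$ have at most
$k+2$ vertices. Let $\Omega$ be a complex containing $X$. If, for each vertex
$a$ of $A$, every map $\BS^k\to X_a$ is null-homotopic in $\Omega$, then so is
every map $\BS^k\to X$.
\end{lem}

\begin{proof}
Let $J\subseteq X*A$ be the union of $X$, $A$ and the simplices
$\sigma*\alpha$ with $\sigma\subseteq X_\alpha$. We build $J$ in two ways.
Recall that joining with the boundary of a $p$-simplex is $p$-fold suspension.
It raises connectivity by $p$, and the result is always $(p-2)$-connected.

Starting from $A$, attach the cones $\sigma*A_\sigma$ along
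$\partial\sigma*A_\sigma$, in order of increasing $\dim\sigma$. Each
$\partial\sigma*A_\sigma$ is $(k-1)$-connected, so $J$ is $k$-connected.

Alternatively, start from $X^+=X\cup\bigcup_a(a*X_a)$, where $a$ runs over the
vertices of $A$. Attach the cones $\alpha*X_\alpha$ along
$\partial\alpha*X_\alpha$, in order of increasing $\dim\alpha\ge1$. Each
$\partial\alpha*X_\alpha$ is $k$-connected, so the pair $(J,X^+)$ is
$(k+1)$-connected. Hence $X^+$ is $k$-connected.

The $k$-skeleton of $X_a$ is $(k-1)$-connected, so it is homotopy equivalent
to a wedge of $k$-spheres. By hypothesis it therefore contracts in $\Omega$.
Thus the inclusion of the $k$-skeleton of $X$ in $\Omega$ extends over the
$(k+1)$-skeleton of $X^+$, which is $k$-connected.
\end{proof}

For a component $\beta$ of the boundary of a compact surface $S$, let
$A(S,\beta)$ be the following flag complex. Its vertices are the isotopy
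classes of non-separating arcs with both ends on $\beta$, and two vertices are
adjacent if they can be made disjoint. The union of the arcs of a simplex is
allowed to separate $S$.

\begin{lem}\label{lem:arcs}
If $S$ has positive genus, then $A(S,\beta)$ is contractible.
\end{lem}

\begin{proof}
Since the genus is positive, there is an arc $a$ representing a vertex. We
deform the inclusion of a finite subcomplex $L$ into the star of $a$.
Represent the vertices $v$ of $L$ by arcs $a_v$, disjoint for adjacent
vertices, which cross $a$ transversely at distinct points.

Take the crossing nearest to a fixed end of $a$. Say it lies on $a_v$, and let
$\delta$ be the segment of $a$ leading to it from that end. The frontier of a
thin neighborhood of $a_v\cup\delta$ consists of a copy of $a_v$ and two more
arcs $a'$ and $a''$. In $H_1(S,\partial S;\mathbb Z/2)$ we have
$[a']+[a'']=[a_v]\ne0$, so one of them, say $a'$, is non-separating. The arc
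$a'$ misses $a_v$ and the arcs of all neighbors of $v$. Replacing $a_v$ by
$a'$ therefore changes the map $L\to A(S,\beta)$ by a homotopy, and it lowers
the number of crossings with $a$. Repeat until none are left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
The following induction on $k$ is carried out first for the type $(1,0)$, and
then for the other types. The case $k=-1$ is clear, so let $k\ge0$. We say
that a marked surface is \emph{large} if its size exceeds a suitable bound
depending only on $k$ and the type.

Let $X$ be a piece complex on a large surface $W$. By induction it is
$(k-1)$-connected. We consider marked surfaces $S\subseteq W$ obtained by
cutting along curves and arcs and by unmarking holes. Let $X(S)$ be the full
subcomplex of $X$ on the vertices whose pieces are isotopic to pieces of $S$.
If $S$ is large then, by (C3), $X(S)$ is a piece complex on $S$, and so it is
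$(k-1)$-connected.

Call $S$ \emph{bad} if some map $\BS^k\to X(S)$ is not null-homotopic in $X$.
We must show that $W$ is not bad. We give three ways to shrink a large bad
surface $S$. The first two apply Lemma~\ref{lem:transfer} to
$X(S)\subseteq\Omega=X$ and an auxiliary complex $A$. The subcomplexes
$A_\sigma$ and $X(S)_\alpha$ are identified by means of (C1)--(C3). Throughout,
$\sigma$ and $\alpha$ have at most $k+2$ vertices.

\smallskip
\noindent\emph{Step 1. If $d>0$, then $S$ stays bad after unmarking a suitable
hole.}

Let $A$ be the full simplex on the set of holes of $S$, and declare a piece
compatible with the holes it does not contain. Each $A_\sigma$ is a non-empty
simplex. Each $X(S)_\alpha$ is $X(S')$, where $S'$ is $S$ with the holes in
$\alpha$ unmarked. As $|S'|\ge|S|-k-2$, it is $(k-1)$-connected.
Lemma~\ref{lem:transfer} gives the claim.

\smallskip
\noindent\emph{Step 2. If $\gamma>0$, then $S$ contains a bad surface with the
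same holes and with genus smaller by one.}

In this step, compatible means disjoint up to isotopy. For the type $(1,0)$,
choose a boundary component $\beta$ and take $A=A(S,\beta)$. An arc missing
the handles of $\sigma$ separates their complement $S'$ if and only if it
separates $S$. So $A_\sigma=A(S',\beta)$, and both $A$ and $A_\sigma$ are
contractible by Lemma~\ref{lem:arcs}. Cutting along an arc adds at most one
component and lowers the total genus by at most one. Hence some component
$S''$ of $S$ cut along $\alpha$ has genus at least $(|S|-k-2)/(k+3)$. The
complex $X(S)_\alpha$ is the join of $X(S'')$ with the complexes of the other
components, so it is $(k-1)$-connected. By Lemma~\ref{lem:transfer}, $S$ stays
bad after cutting along some non-separating arc with both ends on $\beta$.
This cut lowers the genus by one.

For the other types, let $A$ be the piece complex of type $(1,0)$ whose
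vertices are the isotopy classes of handles in $S$. Then $A_\sigma$ is the
analogous complex for the complement of the pieces of $\sigma$, which has
genus at least $|S|-k-2$. By the theorem for the type $(1,0)$, both $A$ and
$A_\sigma$ are $k$-connected. The complement of the handles of $\alpha$ is
connected and has size at least $|S|-k-2$, so $X(S)_\alpha$ is
$(k-1)$-connected. By Lemma~\ref{lem:transfer}, the complement of some handle
in $S$ is bad.

\smallskip
\noindent\emph{Step 3. If an arc $a$ joins two distinct unmarked boundary
components of $S$, then the surface $S'$ obtained by cutting along $a$ is
bad.}

It suffices to homotope the inclusion $\phi\colon L\to X(S)$ of any finite
subcomplex of dimension at most $k$ into $X(S')$. Every piece is a regular
neighborhood of a \emph{spine}, that is, a connected union of its holes and a
finite graph. Choose a spine $\Gamma_v$ for the piece of each vertex
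$\phi(v)$. By (C1) we can arrange that adjacent vertices of $L$ have disjoint
spines, and that $a$ crosses the spines transversely, at distinct interior
points of edges.

Let $\beta$ be one of the two boundary components joined by $a$. Take the
crossing nearest to $\beta$. Say it lies on $\Gamma_v$, and let $\delta$ be the
segment of $a$ from $\beta$ to it. Let $U$ be a thin regular neighborhood of
$\Gamma_v\cup\delta\cup\beta$. It misses the spines of all neighbors of $v$.
Its frontier is a single curve, and its complement has size $|S|-1$. Thus
$E=X(\overline{S\setminus U})$ is $(k-1)$-connected, and $\phi$ maps the link
of $v$ into $E$.

Inside $U$, reroute the edge of $\Gamma_v$ at the crossing: go along one side
of $\delta$, around $\beta$, and back along the other side. This move would be
an isotopy if $\beta$ were capped with a disk, so the result is again the
spine of a piece. It has one crossing fewer with $a$, because only one end of
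$a$ lies on $\beta$. Choose any vertex $v'$ of $X(S)$ with this piece, and let
$\phi'$ be the simplicial map that sends $v$ to $v'$ and agrees with $\phi$ on
the other vertices.

The pieces of $\phi(v)$ and $v'$ both lie in $U$. So $X(S)$ contains
$(\phi(v)*E)\cup(v'*E)$, which is the suspension of $E$ or a cone, and hence is
$k$-connected. Both $\phi$ and $\phi'$ map the star of $v$ into this
subcomplex, and they agree on the link of $v$ and outside the star. Since the
star has dimension at most $k$, the two maps are homotopic. Repeating the move
removes all crossings, and then $L$ is mapped into $X(S')$.

\smallskip
\noindent\emph{Conclusion.}
Suppose that $W$ is bad. Apply Step~1 a total of $d$ times and Step~2 a total
of $\gamma$ times. There is now at least one unmarked boundary component.
Apply Step~3 until there is exactly one; this changes neither the genus nor
the holes. Every surface in this sequence has size at least $|W|-1$, so the
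steps do apply.

We arrive at a bad surface $S$ whose unmarked boundary, pushed into the
interior, is a single curve separating $W$. The other side of this curve has
genus $\gamma$ and contains $d$ holes of $W$, so it contains a piece. Any
vertex of $X$ with this piece is adjacent to every vertex of $X(S)$. Thus
$X(S)$ lies in a cone in $X$, and $S$ is not bad, a contradiction.
\end{proof}

\begin{cor}[The ``if'' direction of Theorem~\ref{thm:main}]
Type $F_n$ passes from $H$ to $\FB_d(H)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:link} and Theorem~\ref{thm:conn}, there is $j\ge2$
such that $\CS_{<x}$ is $(n-1)$-connected whenever $x$ has height greater
than $j$. The complex $\CS$ is built from $\CS^{\le j}$ by coning off these
descending links in order of height, so the pair $(\CS,\CS^{\le j})$ is
$n$-connected. By Lemma~\ref{lem:poset}, $\CS^{\le j}$ is therefore
$(n-1)$-connected, and $\FB$ acts on it cocompactly. Now apply
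Lemma~\ref{lem:stab} and Theorem~\ref{thm:brown}.
\end{proof}

\section{From the block group to the local group}\label{sec:local}

We give finitely generated groups their right-invariant word metrics. A map
$\rho$ between two such groups is Lipschitz if the elements
$\rho(gf)\rho(f)^{-1}$ form a finite set as $f$ ranges over the domain and $g$
over a finite symmetric generating set. We use the following case of Alonso's
theorem on quasi-retracts.

\begin{thm}[{\cite[Theorem 8]{Al94}}]\label{thm:alonso}
Let $G$ and $Q$ be finitely generated groups, and suppose that the identity of
$Q$ is a composition of Lipschitz maps $Q\to G\to Q$. If $G$ is of type $F_n$,
then so is $Q$.
\end{thm}

Put $Q=H/K$. The next lemma is needed only because $K$ may be non-trivial.

\begin{lem}\label{lem:section}
If $H$ is finitely generated, then the quotient map $H\to Q$ has a Lipschitz
set-theoretic section $s$.
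\end{lem}

\begin{proof}
We may assume that $K=\langle z^m\rangle$ with $m\ge1$. We use the
Nielsen--Thurston action of $\Map_\partial(Y^d,b_0)$ on $\BR$ by increasing
homeomorphisms \cite[Section 1]{ShW00}. To define it, turn $b_1,\dots,b_d$
into punctures, and lift each homeomorphism to the hyperbolic universal cover
so that it fixes a chosen lift $\tilde b_0$ of $b_0$ pointwise. The lift acts
on the boundary circle of the compactified cover, and $\BR$ is the complement
of the closure of $\tilde b_0$ in this circle. The element $z$ acts as $t_0$,
which moves ideal points as a non-trivial deck translation along $\tilde b_0$
does. So $z$ has no fixed point in $\BR$, and we can choose the coordinate so
that $z(\tau)=\tau+1$. Since $z$ is central, $H$ commutes with this
translation.

Let $s(q)$ be the unique lift $h$ of $q$ with $h(0)\in[0,m)$. For $g\in H$ we
have $g\,s(q)=z^{mi}s(gq)$ for some integer $i$. Evaluating at $0$, the left
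side lies in $[g(0),g(0)+m)$ and the right side in $[mi,mi+m)$. Hence
$|mi-g(0)|<m$. So for each $g$, the elements $s(gq)s(q)^{-1}=z^{-mi}g$ form a
finite set.
\end{proof}

\begin{cor}[The ``only if'' direction of Theorem~\ref{thm:main}]
Type $F_n$ passes from $\FB_d(H)$ to $H$.
\end{cor}

\begin{proof}
Fix an end $\xi$. By Lemma~\ref{lem:label}, the formula $r(f)=\ell(f,\xi)K$
defines a map $r\colon\FB\to Q$. Let $\iota\colon H\to\FB$ be the homomorphism
that sends $h$ to $\hat h$, extended by the identity on $O_1$. Then $r\iota$
is the quotient map $H\to Q$. In particular $r$ is surjective.

Suppose that $\FB$ is of type $F_n$, and choose a finite symmetric generating
set. The labels of its elements form a finite set $F\subseteq Q$. By
\eqref{eq:cocycle},
\[
r(gf)\,r(f)^{-1}\in F
\]
for every generator $g$ and every $f\in\FB$. It follows that $F$ generates $Q$
and that $r$ is Lipschitz. As $K$ is cyclic, $H$ is finitely generated. So
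$\iota$ is Lipschitz, and Lemma~\ref{lem:section} provides a Lipschitz map
$\iota s\colon Q\to\FB$ with $r\iota s=\mathrm{id}_Q$. By
Theorem~\ref{thm:alonso}, $Q$ is of type $F_n$. By Section~\ref{sub:fin}, so
is $H$.
\end{proof}

\begin{thebibliography}{AAC+22}

\bibitem[AAC+22]{AAC22} J.~Aramayona, J.~Aroca, M.~Cumplido, R.~Skipper and
X.~Wu, \emph{Block mapping class groups and their finiteness properties},
arXiv:2207.06671.

\bibitem[ABF+21]{ABF21} J.~Aramayona, K.-U.~Bux, J.~Flechsig, N.~Petrosyan and
X.~Wu, \emph{Asymptotic mapping class groups of Cantor manifolds and their
finiteness properties}, with an appendix by O.~Randal-Williams,
arXiv:2110.05318.

\bibitem[Al94]{Al94} J.~M.~Alonso, \emph{Finiteness conditions on groups and
quasi-isometries}, J. Pure Appl. Algebra 95 (1994), 121--129.

\bibitem[BZ22]{BZ22} J.~Belk and M.~C.~B.~Zaremsky, \emph{Twisted
Brin--Thompson groups}, Geom. Topol. 26 (2022), 1189--1223.

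\bibitem[Bj95]{Bj95} A.~Bj\"orner, \emph{Topological methods}, Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Br87]{Br87} K.~S.~Brown, \emph{Finiteness properties of groups},
J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem[BFM+16]{BFM16} K.-U.~Bux, M.~G.~Fluch, M.~Marschler, S.~Witzel and
M.~C.~B.~Zaremsky, \emph{The braided Thompson's groups are of type
$F_\infty$}, J. Reine Angew. Math. 718 (2016), 59--101.

\bibitem[Ep66]{Ep66} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and
isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[FK04]{FK04} L.~Funar and C.~Kapoudjian, \emph{On a universal mapping
class group of genus zero}, Geom. Funct. Anal. 14 (2004), 965--1012.

\bibitem[GKR19]{GKR19} S.~Galatius, A.~Kupers and O.~Randal-Williams,
\emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES 130 (2019),
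1--61.

\bibitem[GLU20]{GLU20} A.~Genevois, A.~Lonjou and C.~Urech,
\emph{Asymptotically rigid mapping class groups I: Finiteness properties of
braided Thompson's and Houghton's groups}, arXiv:2010.07225.

\bibitem[Ge08]{Ge08} R.~Geoghegan, \emph{Topological methods in group theory},
Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem[Ger92]{Ger92} S.~M.~Gersten, \emph{Bounded cocycles and combings of
groups}, Internat. J. Algebra Comput. 2 (1992), 307--326.

\bibitem[Har86]{Har86} J.~L.~Harer, \emph{The virtual cohomological dimension
of the mapping class group of an orientable surface}, Invent. Math. 84 (1986),
157--176.

\bibitem[Hat91]{Hat91} A.~Hatcher, \emph{On triangulations of surfaces},
Topology Appl. 40 (1991), 189--194.

\bibitem[HV17]{HV17} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology
stability for surfaces}, Algebr. Geom. Topol. 17 (2017), 1871--1916.

\bibitem[HW10]{HW10} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping
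class groups of $3$-manifolds}, Duke Math. J. 155 (2010), 205--269.

\bibitem[KL11]{KL11} W.~van der Kallen and E.~Looijenga, \emph{Spherical
complexes attached to symplectic lattices}, Geom. Dedicata 152 (2011),
197--211.

\bibitem[Lo13]{Lo13} E.~Looijenga, \emph{Connectivity of complexes of
separating curves}, Groups Geom. Dyn. 7 (2013), 443--450.

\bibitem[MK01]{MK01} B.~Mirzaii and W.~van der Kallen, \emph{Homology
stability for symplectic groups}, arXiv:math/0110163.

\bibitem[ShW00]{ShW00} H.~Short and B.~Wiest, \emph{Orderings of mapping class
groups after Thurston}, Enseign. Math. 46 (2000), 279--312.

\bibitem[SWZ19]{SWZ19} R.~Skipper, S.~Witzel and M.~C.~B.~Zaremsky,
\emph{Simple groups separated by finiteness properties}, Invent. Math. 215
(2019), 713--740.

\bibitem[SW21]{SW21} R.~Skipper and X.~Wu, \emph{Finiteness properties for
relatives of braided Higman--Thompson groups}, arXiv:2103.14589.

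\end{thebibliography}

\end{document}
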